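\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem*{theoremd}{Theorem D}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\cc}{\mathsf c}
\newcommand{\ee}{\mathsf e}
\newcommand{\oo}{\mathsf o}
\newcommand{\ua}{\underline a}

\begin{document}

\title[Analyticity of the Lyapunov spectrum]{Analyticity of the Lyapunov spectrum for H\'enon-like maps at the first bifurcation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a strongly dissipative H\'enon-like map, of either orientation, at the parameter where its horseshoe first acquires a tangency. We prove that the geometric pressure is real analytic on the whole real line, with a unique equilibrium measure at every inverse temperature. We deduce that the Lyapunov spectrum, so far known to be continuous, is real analytic in the interior of its domain and obeys an exact variational principle over ergodic measures. We also find its order of vanishing at the right endpoint and its limit shape under strong dissipation, and show that it is neither concave nor convex.
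\end{abstract}

\maketitle

\section{Introduction}

The Lyapunov spectrum of a chaotic system records the Hausdorff dimension of the set of points with a prescribed rate of expansion. The multifractal formalism predicts that it is obtained from the geometric pressure by a Legendre transform. The smoothness of the spectrum is thus tied to the absence of phase transitions, and to describe the entire spectrum one has to control the pressure at all temperatures.

For uniformly hyperbolic surface diffeomorphisms both functions are real analytic \cite{Wei99}. For one-dimensional maps with critical points the Legendre relation persists, but phase transitions do occur \cite{GPR16,MS00,PR11}. In dimension two, Leplaideur \cite{Lep11} proved the analyticity of the pressure for a model horseshoe with three symbols and one orbit of tangency, under assumptions of linearity and of balance between expansion and contraction which H\'enon-like maps do not satisfy. The recent theory of strong positive recurrence \cite{BCS25,LY26} gives fine properties of equilibrium measures for $C^\infty$ surface diffeomorphisms and large classes of potentials. Our concern is a $C^2$ map and arbitrary multiples of a discontinuous potential.

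We work with the H\'enon-like diffeomorphisms
\begin{equation}\label{henon}
f_a(x,y)=(1-ax^2,0)+b\,\Phi(a,b,x,y),\qquad 0<b\ll1,
\end{equation}
in the setting of Takahasi \cite{Tak18}. In particular, the $C^2$ norm of $\Phi(a,b,\cdot,\cdot)$ on $[-2,2]^2$ and $\|D\log|\det Df_a|\|$ are bounded independently of $a$ near $2$ and of $b$. Let $P$ and $Q$ be the fixed saddles near $(1/2,0)$ and $(-1,0)$. Put $P_*=Q$ if $f_a$ preserves orientation, $P_*=P$ if it reverses orientation, and $W^u=W^u(P_*)$. There is a parameter $a^*=a^*(b)$, tending to $2$ as $b\to0$, above which the non wandering set is a hyperbolic horseshoe and at which $W^u$ touches $W^s(Q)$ at a point $\zeta_0$ near the origin \cite{BS06,CLR08}. From now on $f=f_{a^*}$, and $\Omega$ is its non wandering set.

Every $z\in\Omega$ carries a unique line $E^u_z$ which backward iteration contracts exponentially \cite{ST13}. Put $J^u(z)=\|D_zf|E^u_z\|$. The \emph{Lyapunov spectrum} is
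\[
L^u(\beta)=\dim_H^u\Big\{z\in\Omega\cap W^u\colon\lim_{n\to\infty}\frac1n\sum_{i=0}^{n-1}\log J^u(f^iz)=\beta\Big\},
\]
where $\dim^u_H$ is the Hausdorff dimension for arc length on $W^u$. Let $\mathcal M(f)$ be the set of invariant Borel probability measures and $\mathcal M^e(f)$ the set of ergodic ones. Write $h(\mu)$ for the entropy and $\lambda^u(\mu)=\int\log J^ud\mu$. Let $\lambda^u_m>0$ and $\lambda^u_M$ be the infimum and the supremum of $\lambda^u$ on $\mathcal M(f)$, and $I=[\lambda_m^u,\lambda_M^u]$. The main formula of \cite[Theorem B]{Tak18} states that for every $\beta\in I$,
\begin{equation}\label{old}
L^u(\beta)=\lim_{\varepsilon\to0}\ \sup\left\{\frac{h(\mu)}{\lambda^u(\mu)}\colon\mu\in\mathcal M(f),\ |\lambda^u(\mu)-\beta|<\varepsilon\right\}.
\end{equation}
It is also shown there that $L^u$ is continuous and unimodal on $I$. The positivity of its minimum and its convexity are left open.

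We take \eqref{old} as our starting point. To go further we study the pressure
\[
P(t)=\sup\{F_t(\mu)\colon\mu\in\mathcal M(f)\},\qquad F_t(\mu)=h(\mu)-t\lambda^u(\mu).
\]
The maximizers of $F_t$ are the \emph{equilibrium measures} for $-t\log J^u$. In all four theorems $b>0$ is sufficiently small and $f$ has either orientation.

\begin{theorema}
For every $t\in\mathbb R$ there is a unique equilibrium measure $\mu_t$ for $-t\log J^u$. The pressure is real analytic on $\mathbb R$, and $P'(t)=-\lambda^u(\mu_t)$ and $P''(t)>0$ for every $t$.
\end{theorema}

Senti and Takahasi \cite{ST16} proved uniqueness for $t$ in any given bounded subinterval of $(-1,\infty)$, with $b$ small depending on the interval; see also \cite{PSZ16}. Existence for every $t$ is treated in \cite{Tak16a}, where uniqueness for all $t$ and both orientations is posed as a problem. The limit map $x\mapsto1-2x^2$ has a freezing phase transition at $t=-1$, and it is shown in \cite{Tak16b} that $f$ does not freeze at negative $t$. Theorem A excludes phase transitions of every kind, for both signs of $t$.

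By Theorem A, $-P'$ is a decreasing analytic diffeomorphism from $\mathbb R$ onto $\operatorname{int}I$. Let $\beta\mapsto t(\beta)$ be its inverse, and let $t^u$ be the zero of the pressure. Our main result on the spectrum removes the limit from \eqref{old} and replaces continuity by analyticity.

\begin{theoremb}
For every $\beta\in I$,
\begin{equation}\label{new}
\begin{split}
L^u(\beta)&=\frac1\beta\inf_{t\in\mathbb R}\{P(t)+t\beta\}\\
&=\max\left\{\frac{h(\mu)}{\lambda^u(\mu)}\colon\mu\in\mathcal M^e(f),\ \lambda^u(\mu)=\beta\right\},
\end{split}
\end{equation}
where $\max\emptyset=0$, a convention which can be needed only at $\beta=\lambda^u_m$. Moreover:
\begin{itemize}
\item[(a)] for $\beta\in\operatorname{int}I$ the maximum is attained only by $\mu_{t(\beta)}$;
\item[(b)] $L^u$ is real analytic on $\operatorname{int}I$, with derivative $-P(t(\beta))/\beta^2$;
\item[(c)] $L^u$ increases strictly on $[\lambda^u_m,\lambda^u(\mu_{t^u})]$ and decreases strictly on $[\lambda^u(\mu_{t^u}),\lambda^u_M]$. Its derivative tends to $+\infty$ at $\lambda^u_m$ and to $-\infty$ at $\lambda^u_M$.
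\end{itemize}
\end{theoremb}

The left endpoint is delicate because $\lambda^u$ need not be lower semi-continuous on $\mathcal M(f)$. Measures with exponent $\lambda_m^u$ were obtained in \cite{AIT18,Tak16a} under a non-degeneracy condition, which \eqref{new} does not require. We do not decide whether $L^u(\lambda^u_m)$ can be positive.

The remaining two theorems answer the questions left open in \cite{Tak18}.

\begin{theoremc}
We have $L^u(\lambda_M^u)=0$, and there is $K\geq1$ such that for all small $\varepsilon>0$,
\[
K^{-1}\varepsilon\log(1/\varepsilon)\leq L^u(\lambda^u_M-\varepsilon)\leq K\varepsilon\log(1/\varepsilon).
\]
\end{theoremc}

The equality $L^u(\lambda^u_M)=0$ can also be deduced from \eqref{old} and the asymptote of the pressure found in \cite{Tak16b}. The new point is the rate.

\begin{theoremd}
As $b\to0$, $L^u(\beta)$ converges to $(\log4)/\beta-1$ uniformly on compact subsets of $(\log2,\log4)$. For small $b$, $L^u$ is neither concave nor convex on $I$ and has at least two inflection points.
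\end{theoremd}

For expanding interval maps, non-concave Lyapunov spectra were discovered by Iommi and Kiwi \cite{IK09}.

Our proofs use the first return map to a central rectangle, as in \cite{ST16}. The obstacle is that the derivative along a long branch depends strongly on the unstable leaf which carries it, so the induced potential has unbounded variation. We deal with this in three steps:
\begin{itemize}
\item compute the derivative of each branch, up to a bounded factor, from the distance of the leaf to $\zeta_0$ (Sect.\ref{return});
\item read this distance off the past itinerary (Sect.\ref{depth}), and induce again at symbols after which the past is forgotten (Sect.\ref{inducing});
\item for each $t$, choose these symbols so that the induced partition function converges beyond the pressure (Sect.\ref{convergence}).
\end{itemize}
Sect.2 contains the geometric estimates and the inducing construction. The theorems are proved in Sect.3.

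\section{Preliminaries}

This section reduces $f$ to a countable shift. Uniform expansion and distortion bounds for the first return map along a single leaf are due to \cite{ST16}. We derive them again because we need their dependence on the leaf.

\subsection{Constants}
Positive constants independent of $b$ are written $C$. Those which may depend on $f$ are written $K$; they never depend on the point, curve or word under consideration. We write $X\approx Y$ if $C^{-1}Y\le X\le CY$, and $X\asymp Y$ if $K^{-1}Y\le X\le KY$. A term $O(1)$ is bounded by $K$, and a term $o(1)$ tends to $0$ with $b$.

Put $\lambda_Q=\lambda^u(\delta_Q)=\log4+o(1)$. Let $\rho=e^{-\kappa}$ be the modulus of the stable eigenvalue of $P_*$. As $|\det Df|\le Cb$, we may assume $\kappa\geq2\lambda_Q$. Set
\[
J=[-0.51,0.51],\qquad V=[-2,2]\times[-\sqrt b,\sqrt b].
\]
We write $f=(f_1,f_2)$, and $z_i=(x_i,y_i)$ for the points of an orbit. The \emph{sign} of a point is that of its first coordinate. The parameter is fixed at $a^*$, and the letter $a$ will be used for symbols.

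\subsection{The non wandering set}\label{geometry}
We recall the configuration of the invariant manifolds at $a^*$ from \cite{CLR08}, \cite[Sects.2, 3]{ST13} and \cite[Sect.3.2]{ST16}. In $V$, the local stable manifold of $Q$ and the other component of its preimage are graphs $x=\psi^-(y)$ and $x=\psi^+(y)$, with $\psi^\pm$ close to $\pm1$ in $C^2$. Put
\[
G=f_1-\psi^+\circ f_2.
\]
Let $\gamma_0$ be the arc of $W^u$ which contains $P_*$ and joins the two graphs. The part of $f\gamma_0$ between the graphs consists of $\gamma_0$ and a second arc $\gamma_1$. These four curves bound a rectangle $R\subset V$, and:
\begin{itemize}
\item[(R1)] $\Omega=\bigcap_{n\in\mathbb Z}f^nR$;
\item[(R2)] if $z\in R$ and $G(z)\leq0$, then $fz\in R$;
\item[(R3)] $R\cap\{G=0\}$ is an arc near the origin, called the \emph{parabola}. Its endpoints lie on $\gamma_0$, and it is tangent to $\gamma_1$ at $\zeta_0$;
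\item[(R4)] the components of $\gamma_0\cap\{G\leq0\}$ are $f^{-1}\gamma_0$, which contains $P_*$, and $f^{-1}\gamma_1$. Over $J$, the arcs $\gamma_0,\gamma_1$ are graphs of functions $g_0,g_1$ with $|g_i'|,|g_i''|\leq\sqrt b$, and $R$ is the region between them.
\end{itemize}

\subsection{Passages near the saddles}
We describe an orbit segment by its initial height and its final abscissa, as is done for the affine-like maps of \cite{PY09}. Let $k\geq1$, and let $\epsilon=\epsilon_0\cdots\epsilon_{k-1}$ be one of the sign words $+^k$, $-^k$, $+-^{k-1}$. In the first case put $Z=P$ and $J_\epsilon=[-0.51,0.87]$. In the other two put $Z=Q$ and $J_\epsilon=[-1.1,0.51]$.

\begin{lemma}\label{cross}
For $u\in J_\epsilon$ and $|y|\leq\sqrt b$ there is a unique orbit segment $z_0,\dots,z_k$ in $V$ with $y_0=y$ and $x_k=u$ such that $z_i$ has sign $\epsilon_i$ for $i<k$. It satisfies $\sum_i|z_i-Z|\leq C$. Writing $x_0=\psi(u,y)$ and $y_k=\eta(u,y)$, we have:
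\begin{itemize}
\item[(a)] $\|\psi\|_{C^2}\leq C$ and $\|\eta\|_{C^2}\leq Cb$;
\item[(b)] $|\partial_u\psi|\approx e^{-k\lambda^u(\delta_Z)}$ and $\|D\log|\partial_u\psi|\|\leq C$;
\item[(c)] if $Z=P_*$, then two such segments with the same $u$ satisfy $|z_k-z_k'|\asymp\rho^k|z_0-z_0'|$.
\end{itemize}
\end{lemma}

\begin{proof}
For $u\in[-1.1,0.87]$ the equation $f_1(x,y)=u$ has two solutions $x=X_\pm(u,y)$, which are $C^2$-close to $\pm\sqrt{(1-u)/2}$. In particular $|X_\pm|>1/4$, $|\partial_uX_\pm|<0.985$ and $|\partial_yX_\pm|\leq Cb$. The functions $Y_\pm(u,y)=f_2(X_\pm(u,y),y)$ have $C^2$ norm at most $Cb$. The segments in question are the solutions of
\[
x_i=X_{\epsilon_i}(x_{i+1},y_i),\qquad y_{i+1}=Y_{\epsilon_i}(x_{i+1},y_i)\qquad(0\leq i<k).
\]
The right-hand side preserves the conditions $x_1,\dots,x_k\in J_\epsilon$ and $|y_i|\le\sqrt b$, which every solution satisfies. Each row and each column of its Jacobian matrix has absolute sum at most $0.99$. So it is a contraction both in the $\ell^\infty$ norm and in the $\ell^1$ norm, uniformly in $k$, and there is a unique solution.

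Differentiating the system twice in $(u,y)$ and using the $\ell^\infty$ norm gives (a). Differentiating once and using the $\ell^1$ norm gives $\sum\|Dz_i\|\leq C$. The constant sequence $Z$ satisfies all but at most four of the equations, and so $\sum|z_i-Z|\leq C$.

Let $s_i$ be the signed slope of $D_{z_0}f^i(1,0)$, and $s_Z$ that of the unstable eigendirection at $Z$. Then $s_{i+1}$ is a function of $(z_i,s_i)$ whose $C^1$ norm on $\{|x|\geq1/4,\ |s|\leq1\}$ is at most $Cb$. Hence $\sum|s_i-s_Z|+\sum\|Ds_i\|\leq C$. Now (b) follows from
\[
(\partial_u\psi)^{-1}=\prod_{i=0}^{k-1}\big(\partial_xf_1(z_i)+s_i\partial_yf_1(z_i)\big).
\]
Taking determinants in $f^k(\psi(u,y),y)=(u,\eta(u,y))$ gives $\partial_y\eta=\det D_{z_0}f^k\cdot\partial_u\psi$. Since $\log|\det Df|$ is Lipschitz, $|\det D_{z_0}f^k|\asymp|\det D_Zf|^k$. Thus $|\partial_y\eta|\asymp\rho^k$ if $Z=P_*$. As $|z_0-z_0'|\approx|y_0-y_0'|$ by (a), we obtain (c).
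\end{proof}

For $n\geq2$ let $\psi_n,\eta_n$ be the functions given by the word $+-^{n-2}$. Then $\partial_u\psi_n<0$. The point $(\psi^+(y),y)$ is mapped into the local stable manifold of $Q$, so $\psi^+(y)=\psi_n(u',y)$ for some $u'=-1+o(1)$. Lemma \ref{cross}(b) yields
\begin{equation}\label{gap}
\psi^+(y)-\psi_n(u,y)\approx e^{-n\lambda_Q}\qquad(u\in J).
\end{equation}

\subsection{The first return map}\label{return}
Let $\mathcal G$ be the set of $C^1$ functions $g$ on $J$ with graph in $R$, $|g'|\leq\sqrt b$ and $\operatorname{Lip}(g')\leq\sqrt b$. It is convex, and compact for the supremum norm $\|\cdot\|$. By interpolation, $\|g'-\tilde g'\|\leq C\|g-\tilde g\|^{1/2}$ on $\mathcal G$. Put $\bar g(x)=(x,g(x))$ and
\[
d(g)=\max_JG\circ\bar g.
\]
This number tells how far the folded image of the graph sticks out of $R$.

For $n\geq2$ and $u\in J$ consider the function
\[
H=f_1\circ\bar g-\psi_n(u,f_2\circ\bar g)\quad\text{on }J.
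\]
Both $G\circ\bar g$ and $H$ attain their maxima near $0$, and have Lipschitz derivatives, with second derivatives in $[-5,-3]$ almost everywhere. By (R3) the graph of $g$ meets the parabola, and $d(g_1)=0$. Hence
\begin{equation}\label{dupper}
0\leq d(g)\leq Cb\|g-g_1\|.
\end{equation}
By \eqref{gap} we have $H>G\circ\bar g$ and
\[
\max H\approx\Delta,\qquad\text{where }\Delta=d(g)+e^{-n\lambda_Q}.
\]
At the endpoints of $J$ we have $f_1\circ\bar g<0.49<\psi_n$. Therefore $H$ has exactly two zeros, one on each side of the maximum point of $G\circ\bar g$, and $|H'|\approx\sqrt\Delta$ at both.

Let $A=\{(n,\pm)\colon n\geq2\}$, and $r(n,\pm)=n$. For $a=(n,+)$ let $\chi_{a,g}(u)$ be the right zero, and for $a=(n,-)$ the left zero. Define $T_ag$ by
\begin{equation}\label{transform}
f^n\big(\bar g(\chi_{a,g}(u))\big)=(u,T_ag(u)),
\end{equation}
that is, $T_ag(u)=\eta_n\big(u,f_2(\bar g(\chi_{a,g}(u)))\big)$. For fixed $a$, the function $\chi_{a,g}$ converges in $C^1$ as $b\to0$, uniformly in $g$, to an inverse branch of the $n$-th iterate of $1-2x^2$. Thus, for fixed $a$,
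\begin{equation}\label{cheb}
|\chi_{a,g}'(u)|=2^{-n}\sqrt{\frac{1-\chi_{a,g}(u)^2}{1-u^2}}+o(1).
\end{equation}

\begin{lemma}\label{branch}
We have $T_a\mathcal G\subset\mathcal G$. Let $n=r(a)$, $g,\tilde g\in\mathcal G$ and $\varepsilon=\|g-\tilde g\|$. Write $\chi,\Delta$ and $\tilde\chi,\tilde\Delta$ for the objects attached to $g$ and $\tilde g$. Then:
\begin{itemize}
\item[(a)] $|\chi'|^{-1}\approx e^{n\lambda_Q}\sqrt\Delta$, $\ |\chi'|\leq1/3$ and $\operatorname{Lip}(\log|\chi'|)\leq C$;
\item[(b)] $\|\chi-\tilde\chi\|\leq\sqrt\varepsilon$ and $\|\log(\chi'/\tilde\chi')\|\leq C\big(\varepsilon/\min\{\Delta,\tilde\Delta\}\big)^{1/2}$;
\item[(c)] $\|T_ag-T_a\tilde g\|\leq\varepsilon/4$. If $n\leq3$, then $\min|T_ag-T_a\tilde g|\geq K^{-1}\min|g-\tilde g|$.
\end{itemize}
\end{lemma}

\begin{proof}
Implicit differentiation gives $\chi'=\partial_u\psi_n/H'(\chi)$, and the first estimate in (a) follows. It implies $|\chi'|\leq Ce^{-n\lambda_Q/2}$, which is at most $1/3$ for all $n$ beyond a bound independent of $b$. For the remaining $n$ use \eqref{cheb}.

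By Lemma \ref{cross}(b), $\log|\partial_u\psi_n|$ is $C$-Lipschitz and $|\partial_uH'|\leq Ce^{-n\lambda_Q}$. So $H'(\chi)$, as a function of $u$, has Lipschitz constant at most $Ce^{-n\lambda_Q}\Delta^{-1/2}\leq C\sqrt\Delta$. Its modulus is $\approx\sqrt\Delta$, and this completes (a).

By (a) and Lemma \ref{cross}(a), both $|(T_ag)'|$ and $\operatorname{Lip}((T_ag)')$ are at most $Cb$. Along the orbit in \eqref{transform} we have $G(z_0)<0$ by \eqref{gap}, and $G(z_i)<0$ for $1\le i<n$ because $x_{i+1}\leq0.51$. By (R2) this orbit segment stays in $R$. Hence $T_ag\in\mathcal G$.

For (b), note that $\|H-\tilde H\|\leq\varepsilon$ and $\|H'-\tilde H'\|\leq C\sqrt\varepsilon$. By symmetry we may assume that $\chi\leq\tilde\chi$ are right zeros. Then $-\varepsilon\leq H(\tilde\chi)\leq-\frac32(\tilde\chi-\chi)^2$, which gives the first estimate. Consequently $|H'(\chi)-\tilde H'(\tilde\chi)|\leq C\sqrt\varepsilon$, and the two values of $\log|\partial_u\psi_n|$ differ by at most $C\sqrt\varepsilon$. The second estimate follows.

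For (c), put $g^s=(1-s)g+s\tilde g$ and $x=\chi_{a,g^s}(u)$. Taking Jacobian determinants in $(u,s)$ on both sides of \eqref{transform} gives
\[
\partial_sT_ag^s(u)=\det D_{(x,g^s(x))}f^n\cdot\chi_{a,g^s}'(u)\cdot(\tilde g-g)(x).
\]
Integration over $s\in[0,1]$ gives the upper bound. If $n\leq3$, the first two factors are bounded away from zero. If moreover $\tilde g-g$ has no zero, the integrand has constant sign, and the lower bound follows.
\end{proof}

\subsection{Symbolic dynamics}
Let $\sigma$ be the left shift on $A^{\mathbb Z}$, and put $r(\ua)=r(a_0)$. By Lemma \ref{branch}, the relations
\[
g_{\sigma\ua}=T_{a_0}g_{\ua},\qquad x(\ua)=\chi_{a_0,g_{\ua}}(x(\sigma\ua))
\]
determine uniquely a function $g_{\ua}\in\mathcal G$, which depends only on $(a_i)_{i<0}$, and a number $x(\ua)\in J$. Define
\[
\pi(\ua)=\bar g_{\ua}(x(\ua)),\qquad\varphi(\ua)=-\log|\chi'_{a_0,g_{\ua}}(x(\sigma\ua))|.
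\]
Then $f^{r(\ua)}\pi(\ua)=\pi(\sigma\ua)$ and $0<\varphi\leq Cr$. By (R1), $\pi(\ua)\in\Omega$. We write $S_N\varphi=\sum_{i=0}^{N-1}\varphi\circ\sigma^i$, and $w^\infty$ for the periodic sequence which repeats a word $w$. The letter $\ee=(2,+)$ satisfies $\pi(\ee^\infty)=P$.

Let $\mathcal N$ be the set of ergodic $\sigma$-invariant probability measures $\nu$ with $\nu(r)=\int r\,d\nu<\infty$. For $\nu\in\mathcal N$ put
\[
\hat\nu=\frac1{\nu(r)}\int\sum_{i=0}^{r(\ua)-1}\delta_{f^i\pi(\ua)}\,d\nu(\ua).
\]

\begin{lemma}\label{coding}
The map $\nu\mapsto\hat\nu$ sends $\mathcal N$ onto $\mathcal M^e(f)\setminus\{\delta_Q\}$, and
\[
h(\hat\nu)=h(\nu)/\nu(r),\qquad\lambda^u(\hat\nu)=\nu(\varphi)/\nu(r).
\]
\end{lemma}

\begin{proof}
The local stable manifold $\alpha^+$ of $P$ and the other component $\alpha^-$ of its preimage are nearly vertical curves near $x=\pm1/2$. Let $\Theta$ be the closed part of $R$ between them. A point of $R$ belongs to $\Theta$ exactly when its image lies on or to the right of $\alpha^+$.

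Consider the orbit $z_0,\dots,z_n$ in \eqref{transform}, and suppose $z_n\in\Theta$. Going backward, we find that $z_{n-1},\dots,z_2$ lie on or to the left of $\alpha^-$, that $z_1$ lies on or to the right of $\alpha^+$, and that $z_0\in\Theta$. Hence $\pi(A^{\mathbb Z})\subset\Theta$, and $r(\ua)$ is the first return time of $\pi(\ua)$ to $\Theta$ unless $\pi(\ua)\in W^s(P)$.

Conversely, let $z_0\in(\Omega\cap\Theta)\setminus W^s(P)$ have first return time $n$. Then $n\ge2$, and $z_1,\dots,z_{n-1}$ have signs $+-^{n-2}$. So $x_0=\chi_{(n,\pm),g}(x_n)$ for each $g\in\mathcal G$ whose graph contains $z_0$, the sign being opposite to that of $(G\circ\bar g)'(x_0)\neq0$. These $g$ form a non-empty convex set, and so the letter $(n,\pm)$ depends only on $z_0$.

Suppose that $z_0$ returns infinitely often in both time directions, with itinerary $\ua$. Take a graph through its $m$-th previous return, push it forward, and let $m\to\infty$. Lemma \ref{branch}(c) shows that $z_0$ lies on the graph of $g_{\ua}$. The same holds at every return, whence $z_0=\pi(\ua)$.

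Thus, off $W^s(P)$, the map $\pi$ is a Borel conjugacy between $\sigma$ and the first return map on the points of $\Omega\cap\Theta$ which return infinitely often in both directions. If $\pi(\ua)\in W^s(P)$, then $a_i=\ee$ for all large $i$, since every other letter involves a point of negative sign. So the only ergodic measures which charge the excluded sets are $\delta_{\ee^\infty}$ and $\delta_P$, and these correspond to each other. An ergodic $\mu$ with $\mu(\Theta)=0$ lives to the left of $\alpha^-$, and equals $\delta_Q$ by Lemma \ref{cross}. The formulas of Kac and Abramov now give surjectivity and the entropy formula.

A vector tangent to the graph of $g_{\ua}$ at $\pi(\ua)$ shrinks to zero along the backward returns. Since $f^{-1}$ expands area, it spans $E^u_{\pi(\ua)}$. Hence $\sum_{i<r}\log J^u\circ f^i\circ\pi$ differs from $\varphi$ by a bounded coboundary, which gives the last formula.
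\end{proof}

We shall use the elementary inequality $\sum p_a(c_a-\log p_a)\leq\log\sum e^{c_a}$, valid for probability vectors $(p_a)$. With $c_a=-r(a)/M$ it gives
\begin{equation}\label{entropy}
-\sum_{a\in A}p_a\log p_a\leq\log(2eM)\quad\text{whenever }\sum_{a\in A}p_ar(a)\leq M.
\end{equation}

\begin{lemma}\label{compare}
\begin{itemize}
\item[(a)] If $\mu\in\mathcal M^e(f)\setminus\{\delta_Q\}$, then $\varepsilon=\lambda_Q-\lambda^u(\mu)$ is positive and $h(\mu)\leq\varepsilon\log(2e/\varepsilon)$. In particular $\lambda^u_M=\lambda_Q$.
\item[(b)] $P(-1)\leq\log4+o(1)$.
\end{itemize}
\end{lemma}

The positivity of $\varepsilon$ was shown in \cite{Tak16a,Tak16b}.

\begin{proof}
The function
\[
\tilde\varphi(\ua)=\varphi(\ua)+\frac12\log\frac{1-x(\ua)^2}{1-x(\sigma\ua)^2}
\]
is cohomologous to $\varphi$. By \eqref{cheb}, $\tilde\varphi=n\log2+o(1)$ on $\{r=n\}$ for each fixed $n$. By Lemma \ref{branch}(a) and \eqref{dupper},
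\[
e^{\tilde\varphi}\leq Ce^{r\lambda_Q}\big(\sqrt b+e^{-r\lambda_Q/2}\big).
\]
Use the second estimate for large $r$, and the first one together with $2\log 2>1$ for the remaining $r$. This gives $\tilde\varphi\leq r\lambda_Q-1$ for small $b$. So if $\mu=\hat\nu$, then $1/\nu(r)\leq\varepsilon<2$. Since $s\log(2e/s)$ increases on $(0,2)$, (a) follows from \eqref{entropy} and Lemma \ref{coding}.

Fix $p>\log4$. By the same two estimates and dominated convergence,
\[
\sum_{a\in A}\ \sup_{a_0=a}e^{\tilde\varphi-pr}\longrightarrow2\sum_{n\geq2}2^ne^{-pn}<1\qquad(b\to0).
\]
For small $b$ we get $h(\nu)+\nu(\varphi)\leq p\,\nu(r)$ for all $\nu\in\mathcal N$, and also $\lambda_Q\leq p$. Thus $P(-1)\leq p$.
\end{proof}

\subsection{Distance to the tangency}\label{depth}
Put $\cc=(2,-)$ if $f$ preserves orientation, and $\cc=(3,+)$ otherwise. By (R4), the backward orbit of a point on the graph of $g_0$ keeps the sign of $P_*$ forever. For a point on the graph of $g_1$, the first preimage has the opposite sign, and all further ones have the sign of $P_*$. Therefore $T_{\cc}g_0=g_1$. In the reversing case we also have $T_{\ee}g_0=g_0$.

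Define the \emph{depth} $k(\ua)$ and the \emph{memory} $m_0(\ua)$ as follows:
\begin{itemize}
\item if $a_{-1}\neq\cc$, then $k=0$ and $m_0=1$;
\item if $a_{-1}=\cc$ and $f$ preserves orientation, then $k=r(a_{-2})$ and $m_0=2$;
\item if $a_{-1}=\cc$ and $f$ reverses orientation, then $k=2j$ and $m_0=j+2$, where $j\in\{0,1,\dots,\infty\}$ is the number of consecutive letters $\ee$ just before $a_{-1}$.
\end{itemize}
The letters $a_{-m_0},\dots,a_{-1}$ determine both $k$ and $m_0$.

\begin{lemma}\label{distance}
\begin{itemize}
\item[(a)] $d(g_{\ua})\asymp\rho^{k(\ua)}$.
\item[(b)] If $\ua$ and $\ua'$ agree on $[-m,-1]$ and $m\geq m_0(\ua)$, then
\[
\|g_{\ua}-g_{\ua'}\|\leq K\rho^{k(\ua)}2^{m_0(\ua)-m}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Write $\zeta_0=(x_*,g_1(x_*))$. We first show that
\begin{equation}\label{dlower}
d(g)\geq K^{-1}|g(x_*)-g_1(x_*)|\qquad(g\in\mathcal G).
\end{equation}
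Since $f$ is a diffeomorphism, $DG(\zeta_0)\neq0$. This form vanishes on the tangent of $\gamma_1$, so $\partial_yG(\zeta_0)\neq0$. The function $G$ increases as one moves vertically from $\zeta_0$ into $R$; otherwise $d((1-s)g_1+sg_0)$ would be negative for small $s>0$. This proves \eqref{dlower} when its right-hand side is small. Next, if $g(x_*)\neq g_1(x_*)$, then the graph of $g$ meets the two halves of the parabola at distinct points, and $d(g)>0$ by strict concavity. The compactness of $\mathcal G$ now gives \eqref{dlower} in general.

Suppose $a_{-1}\neq\cc$. The successive preimages of $\zeta_0$ have abscissas near $0.71$, $-0.38$ in the preserving case, and near $-0.71$, $0.92$, $0.20$ in the reversing case. The orbit in \eqref{transform} has $x_0\in J$ and $|x_i|>0.49$ for $0<i<n$. Hence $(x_*,T_ag(x_*))$ can be within $K^{-1}$ of $\zeta_0$ only if $a=\cc$. So (a) follows from \eqref{dupper} and \eqref{dlower}, and (b) follows from Lemma \ref{branch}(c).

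Suppose $a_{-1}=\cc$, and put $g=g_{\sigma^{-1}\ua}$. Then $g_{\ua}-g_1=T_{\cc}g-T_{\cc}g_0$. By \eqref{dupper}, \eqref{dlower} and Lemma \ref{branch}(c), assertion (a) reduces to
\[
|g(u)-g_0(u)|\asymp\rho^k\qquad(u\in J).
\]
If $k=\infty$, then $g=g_0$. Otherwise follow the backward orbits of $\bar g(u)$ and $\bar g_0(u)$. The second one always has the sign of $P_*$ and stays in $\{|x|>1/4\}$. The first one has that sign for $k'$ steps, where $k'=k-2$ in the preserving case and $k'=k$ in the reversing case. One or two steps later it has the opposite sign. Hence the two $k'$-th preimages are at distance at least $K^{-1}$, and Lemma \ref{cross}(c) gives the claim.

For (b), put $\tilde g=g_{\sigma^{-1}\ua'}$. It is enough to bound $|g(u)-\tilde g(u)|$. Let $z,\tilde z$ be the $k$-th preimages of $(u,g(u))$ and $(u,\tilde g(u))$. They lie on the graphs of two functions in $\mathcal G$ at distance at most $4^{m_0-m}$, namely those attached to the position $-2$ in the preserving case and to the position $-j-1$ in the reversing case.

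In the preserving case Lemma \ref{branch}(b) gives $|fz-f\tilde z|\leq C2^{m_0-m}$. In the reversing case, by Lemma \ref{cross}(a), the abscissas of $z$ and $\tilde z$ differ by at most $C$ times the difference of their heights. As the graphs have slopes at most $\sqrt b$, we get $|z-\tilde z|\leq C4^{m_0-m}$. In both cases Lemma \ref{cross}(c) finishes the proof.
\end{proof}

Put $\theta=2^{-1/2}$.

\begin{lemma}\label{potential}
\begin{itemize}
\item[(a)] $\varphi=r\lambda_Q-\frac12\min\{k\kappa,r\lambda_Q\}+O(1)$.
\item[(b)] If $\ua$ and $\ua'$ agree on $[-m,l]$ with $m,l\geq0$, then
\[
|\varphi(\ua)-\varphi(\ua')|\leq C\big(\theta^l+e^{r(a_0)\lambda_Q/2}\theta^m\big).
\]
\item[(c)] If in addition $m\geq m_0(\ua)$, then $|\varphi(\ua)-\varphi(\ua')|\leq K(\theta^l+\theta^{m-m_0(\ua)})$.
\end{itemize}
\end{lemma}

\begin{proof}
Item (a) follows from Lemmas \ref{branch}(a) and \ref{distance}(a). Put $D_i=|x(\sigma^i\ua)-x(\sigma^i\ua')|$. Lemma \ref{branch} gives $D_i\leq D_{i+1}/3+2^{-m-i}$ for $0\leq i\leq l$, and so $D_1\leq C(3^{-l}+2^{-m})$. By Lemma \ref{branch}(a)(b),
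\[
|\varphi(\ua)-\varphi(\ua')|\leq CD_1+C\left(\frac{\|g_{\ua}-g_{\ua'}\|}{\min\{d(g_{\ua}),d(g_{\ua'})\}+e^{-r(a_0)\lambda_Q}}\right)^{1/2}.
\]
For (b) use $\|g_{\ua}-g_{\ua'}\|\leq4^{-m}$. For (c) use Lemma \ref{distance}.
\end{proof}

By (b), $\varphi$ is continuous. Moreover, if $\ua$ and $\ua'$ agree on $[0,N-1]$, then
\begin{equation}\label{short}
|S_N\varphi(\ua)-S_N\varphi(\ua')|\leq C\quad\text{provided }a_0,\dots,a_{N-1}\in\{\cc,\ee\}.
\end{equation}

\subsection{Inducing}\label{inducing}
Put $\oo=(4,+)$. For a word $w=a_0\cdots a_{N-1}$ define
\[
\tau(w)=\sum_{i=0}^{N-1}r(a_i),\qquad\ell(w)=S_N\varphi(\cdots\oo\oo\,w\,\oo\oo\cdots),
\]
where $w$ starts at the position $0$. Both numbers vanish for the empty word.

Call a set $B\subset A$ \emph{admissible} if $\oo\in B$, $\cc\notin B$, and in addition $B$ is finite in the preserving case and $\ee\notin B$ in the reversing case. A \emph{block} is a word whose last letter, and no other, lies in $B$. Let $\mathcal B$ be the set of blocks. By concatenation, the full shift on $\mathcal B^{\mathbb Z}$ is the first return map of $\sigma$ to $\{a_{-1}\in B\}$, restricted to the sequences which return infinitely often in both directions. On $\mathcal B^{\mathbb Z}$ put $\tau=\tau(w_0)$ and $\Psi=S_N\varphi$, where $N$ is the number of letters of $w_0$.

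\begin{lemma}\label{distortion}
Let $B$ be admissible. There is a constant $K_B$ such that:
\begin{itemize}
\item[(a)] $\sup_N|S_N\varphi(\ua)-\ell(a_0\cdots a_{N-1})|$ is finite for every $\ua$, and is at most $K_B$ if $a_{-1}\in B$;
\item[(b)] if two elements of $\mathcal B^{\mathbb Z}$ agree on $[-q,q]$ with $q\geq0$, then their values of $\Psi$ differ by at most $K_B\theta^q$.
\end{itemize}
\end{lemma}

\begin{proof}
For $i\geq0$ put $n_i=i-m_0(\sigma^i\ua)$. By the definition of the memory, each integer equals $n_i$ for at most two indices $i$. Moreover $n_i<0$ holds only for $i=0$ and for at most one other index. This index is $1$ if $a_0=\cc$ in the preserving case, and $j+1$ if $a_0\cdots a_j=\ee^j\cc$ in the reversing case.

Compare $\ua$ with the sequence which defines $\ell(a_0\cdots a_{N-1})$. By Lemma \ref{potential}(c), an index $i<N$ with $n_i\geq0$ contributes at most $K(\theta^{N-1-i}+\theta^{n_i})$ to the difference. These terms have a bounded sum. By Lemma \ref{potential}(a), each exceptional index contributes at most $r(a_i)\lambda_Q+K$, which does not depend on $N$.

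Now let $a_{-1}\in B$. At $i=0$ both sequences have depth $0$. At the other exceptional index the two depths are at most $\max_Br$ in the preserving case, and are equal in the reversing case. By Lemma \ref{potential}(a) these contributions are at most $K_B$. This proves (a), and also (b) for $q=0$.

For $q\geq1$ the two letter sequences in (b) agree on $[-q,N-1+q]$, and $n_i\geq-1$ because $a_{-1}\in B$. By Lemma \ref{potential}(c) the difference is at most $K\sum_{i<N}(\theta^{N-1+q-i}+\theta^{n_i+q})\leq K\theta^q$.
\end{proof}

Ergodic measures $\xi$ on $\mathcal B^{\mathbb Z}$ with $\xi(\tau)<\infty$ correspond to the measures $\nu\in\mathcal N$ with $\nu\{a_{-1}\in B\}>0$. In this situation we call $\mu=\hat\nu$ \emph{liftable}, and the \emph{projection} of $\xi$. Lemma \ref{coding} and the formulas of Kac and Abramov give
\begin{equation}\label{lift}
h(\mu)=h(\xi)/\xi(\tau),\qquad\lambda^u(\mu)=\xi(\Psi)/\xi(\tau).
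\end{equation}

\subsection{Thermodynamics of the induced shift}
For a word $w$ put $W_{t,p}(w)=e^{-t\ell(w)-p\tau(w)}$. Define
\[
\mathcal P(t,p)=\sup\{h(\xi)-t\xi(\Psi)-p\xi(\tau)\},
\]
the supremum being over the invariant probability measures on $\mathcal B^{\mathbb Z}$ with $\xi(\tau)<\infty$.

By Lemma \ref{distortion}(b) and Sinai's construction \cite[Lemma 1.6]{Bow75}, which does not use the finiteness of the alphabet, $\Psi$ differs by a bounded continuous coboundary from a function of $(w_i)_{i\geq0}$. This function has bounded oscillation on cylinders of length one and exponentially decaying variations. Also $|\Psi|\leq C\tau$. So the theory of summable H\"older potentials on countable full shifts applies. We use it in the following form; see \cite[Chapter 2 and Lemma 4.8.8]{MU03} and \cite{Sar03}.

\begin{prop}\label{shift}
Let $U\subset\mathbb R^2$ be an open set on which $\sum_{w\in\mathcal B}W_{t,p}(w)<\infty$. Then for $(t,p)\in U$:
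\begin{itemize}
\item[(a)] the supremum $\mathcal P(t,p)$ is attained by a unique measure $\xi$, and $\xi$ is ergodic;
\item[(b)] $\mathcal P$ is real analytic, with $\partial_t\mathcal P=-\xi(\Psi)$ and $\partial_p\mathcal P=-\xi(\tau)$;
\item[(c)] if $\xi(\Psi+c\tau)=0$, then the second derivative of $\mathcal P$ in the direction $(1,c)$ is positive, unless $\Psi+c\tau$ sums to zero over every periodic orbit.
\end{itemize}
\end{prop}

\section{Proofs of the theorems}

Sect.\ref{convergence} verifies the hypothesis of Proposition \ref{shift} near each point of the graph of the pressure. The four subsections after it prove Theorems A to D in turn.

\subsection{Convergence beyond the pressure}\label{convergence}
In this subsection $t$ is fixed, we write $W_p=W_{t,p}$, and constants may depend on $t$.

\begin{lemma}\label{key}
Let $t\in\mathbb R$.
\begin{itemize}
\item[(a)] $P(t)>-t\lambda_Q$. If $f$ preserves orientation, then also $P(t)>-t\lambda_Q/2$.
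\item[(b)] There are an admissible set $B$ and $p<P(t)$ such that $\sum_{w\in\mathcal B}W_p(w)<\infty$.
\end{itemize}
\end{lemma}

The first inequality in (a) is due to \cite{Tak16b}. The words used below for the second one are adapted from \cite{Tak16a}, which follows \cite{Lep11,MS03}.

\begin{proof}
We begin by showing that
\begin{equation}\label{finite}
\sum_{w\text{ does not contain }\oo}W_{P(t)}(w)<\infty.
\end{equation}
Take $B=\{\oo\}$ and a finite set of such words $w$. Let $\Lambda$ be the sum of their weights $W_{P(t)}(w)$. Let $\xi$ be the Bernoulli measure which gives the block $w\oo$ the probability $W_{P(t)}(w)/\Lambda$, and let $\mu$ be its projection. By Lemma \ref{distortion}(a) and \eqref{lift},
\[
\log\Lambda-K\leq h(\xi)-t\xi(\Psi)-P(t)\xi(\tau)=\xi(\tau)\big(F_t(\mu)-P(t)\big)\leq0.
\]
This proves \eqref{finite}. In what follows we apply \eqref{finite} to subseries which diverge at their own abscissa of convergence.

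For the one-letter words $w=(n,+)$, $n\geq5$, Lemma \ref{potential}(a) gives $\ell(w)=n\lambda_Q+O(1)$. So \eqref{finite} forces $P(t)>-t\lambda_Q$.
\medskip

\noindent{\it Case 1: $f$ preserves orientation.}
Let $N\geq4$, and consider the $N^q$ words
\[
w=(n_1,+)\,\cc\,(n_2,+)\,\cc\cdots(n_q,+)\,\cc,\qquad N<n_i\leq2N.
\]
For $i\geq2$ the depth at the letter $(n_i,+)$ is $n_{i-1}$, and $n_{i-1}\kappa\geq n_i\lambda_Q$. By Lemma \ref{potential}(a), $|\ell(w)-\tau(w)\lambda_Q/2|\leq K(q+N)$, with $K$ independent of $N$ and $q$. If $P(t)\leq-t\lambda_Q/2$, these words would contribute at least $N^qe^{-K(q+N)}$ to \eqref{finite}. For large $N$ this is unbounded in $q$. Hence (a) holds.

By \eqref{short}, $\ell(\cc^j)=j\varphi(\cc^\infty)+O(1)$. So \eqref{finite} also gives $t\varphi(\cc^\infty)+2P(t)>0$. We can therefore fix $p<P(t)$ and $\delta>0$ such that
\[
\min\{t\lambda_Q+p,\ t\lambda_Q/2+p,\ t\varphi(\cc^\infty)+2p\}\geq\delta.
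\]
Let $B=\{a\neq\cc\colon r(a)\leq M\}$ with $M\geq4$. Every block has the form
\[
\cc^{j_0}a_1\cc^{j_1}\cdots a_q\cc^{j_q}a,\qquad q,j_i\geq0,\quad r(a_i)>M,\quad a\in B.
\]
By Lemma \ref{potential}(a), $r\lambda_Q/2-K\leq\varphi\leq r\lambda_Q+K$. So each of the letters $a_1,\dots,a_q,a$ contributes to $W_p$ a factor at most $Ke^{-\delta r}$. By \eqref{short}, a run $\cc^j$ contributes a factor at most $Ke^{-\delta j}$. Summing, we get
\[
\sum_{w\in\mathcal B}W_p(w)\leq K\sum_{q\geq0}\big(Ke^{-\delta M}\big)^q,
\]
where $K$ depends on $\delta$ but not on $M$. The series converges for large $M$.
\medskip

\noindent{\it Case 2: $f$ reverses orientation.}
Let $B=A\setminus\{\cc,\ee\}$. For real $j,n\geq0$ define
\[
E_p(j,n)=t\Big(j\varphi(\ee^\infty)+n\lambda_Q-\tfrac12\min\{2j\kappa,n\lambda_Q\}\Big)+p(2j+n).
\]
This function is Lipschitz and positively homogeneous in $(j,n)$. By Lemma \ref{potential}(a) and \eqref{short}, $W_p(\ee^j\cc\,a)\asymp e^{-E_p(j,r(a))}$ for $a\in B$, uniformly for $p$ near $P(t)$.

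If $E_{P(t)}\leq0$ on some ray of the closed quadrant, then $E_{P(t)}$ is bounded above on infinitely many lattice points with $n\geq5$, namely those within a fixed distance of the ray. This contradicts \eqref{finite}. Hence $E_{P(t)}(j,n)\geq\delta(j+n)$ for some $\delta>0$. Consequently $\sum_{j,n}e^{-E_p(j,n)}<\infty$ for all $p$ close to $P(t)$.

Next put $Z_N(p)=\sum_{v\in\{\cc,\ee\}^N}W_p(v)$. By \eqref{short}, $Z_{N+N'}\leq K_0Z_NZ_{N'}$ with $K_0$ independent of $p$. By \eqref{finite} there is $N\geq 1$ with $K_0Z_N(P(t))<1$. This inequality persists for $p$ close to $P(t)$, and then $\sum_NZ_N(p)<\infty$.

A block is either $va$ with $v$ not ending in $\cc$, or $v\ee^j\cc\,a$ with $v$ not ending in $\ee$. Here $v$ is a possibly empty word in $\{\cc,\ee\}$ and $a\in B$. The depth at $a$ is $2j$, where we set $j=0$ for blocks of the first kind. So the weight of the block is at most $KW_p(v)e^{-E_p(j,r(a))}$, and
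\[
\sum_{w\in\mathcal B}W_p(w)\leq K\sum_{N\geq0}Z_N(p)\sum_{j,n\geq0}e^{-E_p(j,n)}<\infty
\]
for $p$ slightly less than $P(t)$.
\end{proof}

\subsection{Absence of phase transitions}
\begin{proof}[Proof of Theorem A]
Fix $t_0\in\mathbb R$, and take $B$ from Lemma \ref{key}. Since $|\ell|\leq C\tau$, there is an open neighborhood $U$ of $(t_0,P(t_0))$ on which $\sum_{\mathcal B}W_{t,p}<\infty$ and $p>-t\lambda_Q$. We claim that for $(t,p)\in U$,
\begin{equation}\label{nonlift}
F_t(\mu)\leq p\quad\text{for every ergodic $\mu$ which is not liftable.}
\end{equation}
For $\delta_Q$ this holds by the choice of $U$. Otherwise $\mu=\hat\nu$, where $\nu\in\mathcal N$ is carried by $(A\setminus B)^{\mathbb Z}$. For a word $v$ in $A\setminus B$, the word $v\oo$ is a block of comparable weight. So the sum of $W_{t,p}(v)$ over all these $v$ is finite. By the Borel--Cantelli lemma, for $\nu$-almost every $\ua$ and all large $N$ the cylinder of $\ua$ satisfies
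\[
\nu[a_0\cdots a_{N-1}]>W_{t,p}(a_0\cdots a_{N-1}).
\]
The partition into letters has finite entropy by \eqref{entropy}. The Shannon--McMillan--Breiman theorem, the ergodic theorem and Lemma \ref{distortion}(a) give $h(\nu)\leq t\nu(\varphi)+p\nu(r)$. This is \eqref{nonlift}.

The pressure is convex and finite, hence continuous. So $(t,P(t))\in U$ for $t$ near $t_0$. For such $t$, Proposition \ref{shift}(a) and \eqref{lift} give $\mathcal P(t,P(t))\leq0$. If $p<P(t)$ and $(t,p)\in U$, then some ergodic $\mu$ has $F_t(\mu)>p$. It is liftable by \eqref{nonlift}, and so $\mathcal P(t,p)>0$. By continuity,
\begin{equation}\label{zero}
\mathcal P(t,P(t))=0.
\end{equation}

Let $\xi_t$ be the measure of Proposition \ref{shift}(a) at $(t,P(t))$, and let $\mu_t$ be its projection. By \eqref{lift} and \eqref{zero}, $\mu_t$ is an equilibrium measure. Any ergodic equilibrium measure is liftable by \eqref{nonlift}. Its lift attains $\mathcal P(t,P(t))$, and thus equals $\xi_t$. The ergodic decomposition gives uniqueness in $\mathcal M(f)$.

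Since $\partial_p\mathcal P\neq0$, the implicit function theorem and \eqref{zero} show that the pressure is real analytic near $t_0$, with
\[
P'(t)=-\xi_t(\Psi)/\xi_t(\tau)=-\lambda^u(\mu_t).
\]
Differentiating \eqref{zero} twice, we see that $\xi_t(\tau)P''(t)$ is the second derivative of $\mathcal P$ in the direction $(1,P'(t))$. Suppose it is not positive. By Proposition \ref{shift}(c), every periodic sequence of blocks then projects to a measure with exponent $\lambda^u(\mu_t)$. By Lemma \ref{potential}(a), the exponent of $((n,+)\oo)^\infty$ tends to $\lambda_Q$ as $n\to\infty$. But $\lambda^u(\mu_t)<\lambda_Q$ by Lemma \ref{compare}(a). This contradiction proves $P''(t)>0$.
\end{proof}

\subsection{Formula for the Lyapunov spectrum}
Entropy is bounded on $\mathcal M(f)$. So $-P(t)/t$ tends to $\lambda_m^u$ as $t\to+\infty$ and to $\lambda^u_M$ as $t\to-\infty$, and by convexity so does $-P'(t)$. This justifies the definition of $t(\beta)$ in the introduction. Put
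\[
P^*(\beta)=\inf_{t\in\mathbb R}\{P(t)+t\beta\}\qquad(\beta\in I).
\]
This function is non-negative, concave and upper semi-continuous, hence continuous on $I$. By the definition of the pressure and Theorem A,
\begin{equation}\label{legendre}
h(\mu)\leq P^*(\lambda^u(\mu))\ \text{ for all }\mu\in\mathcal M(f),\qquad h(\mu_t)=P^*(\lambda^u(\mu_t)).
\end{equation}
The next lemma takes care of the left endpoint.

\begin{lemma}\label{left}
If $h_0=P^*(\lambda^u_m)$ is positive, then there is $\mu\in\mathcal M^e(f)$ with $\lambda^u(\mu)=\lambda^u_m$ and $h(\mu)=h_0$.
\end{lemma}

\begin{proof}
For $n\geq1$ take $\nu_n\in\mathcal N$ such that $\hat\nu_n$ is the equilibrium measure at $t=n$. Then $\lambda^u(\hat\nu_n)\to\lambda^u_m$ and $h(\hat\nu_n)\geq P(n)+n\lambda^u_m\geq h_0$. By \eqref{entropy} and Lemma \ref{coding}, $M=\sup_n\nu_n(r)$ is finite. So $\{\nu_n\}$ is tight. Passing to a subsequence, we may assume that it converges weakly to an invariant probability measure $\nu$, and $\nu(r)\leq\liminf\nu_n(r)$.

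Entropy is upper semi-continuous on the invariant measures for which the integral of $r$ is at most $M$. Indeed, merge all letters with $r>L$ into one atom, whose measure $s$ is at most $M/L$. The entropy with respect to this finite partition into open and closed sets is upper semi-continuous. By \eqref{entropy} it differs from the full entropy by at most $s\log(2eM/s)$, which tends to $0$ uniformly as $L\to\infty$. It follows that
\begin{equation}\label{limitentropy}
h(\nu)\geq h_0\,\nu(r).
\end{equation}

Put $\phi=\varphi-\lambda_m^ur$. Its integral is non-negative for every measure in $\mathcal N$, and $\nu_n(\phi)\to0$. We now construct a continuous function $\tilde\phi\colon A^{\mathbb Z}\to[-K,\infty]$ whose integral is non-negative for every measure in $\mathcal N$, and equals that of $\phi$ for every measure in $\mathcal N\setminus\{\delta_{\ee^\infty}\}$.

In the preserving case, letting $t\to\infty$ in Lemma \ref{key}(a) gives $\lambda^u_m\leq\lambda_Q/2$. So $\phi\geq-K$ by Lemma \ref{potential}(a), and we take $\tilde\phi=\phi$.

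In the reversing case, let $j(\ua)=0$ if $a_{-1}=\ee$. Otherwise let $j(\ua)$ be the number of consecutive letters $\ee$ just before $a_{-1}$. Noting that $\phi(\ee^\infty)\geq0$, and with $0\cdot\infty=0$, define
\[
\tilde\phi=\phi+\phi(\ee^\infty)\big(j-1_{\{a_0=\ee\}}\big).
\]
For an ergodic measure other than $\delta_{\ee^\infty}$ all runs of $\ee$ are almost surely finite, and so $j$ and $1_{\{a_0=\ee\}}$ have the same integral. Also $\tilde\phi(\ee^\infty)=0$.

By continuity it is enough to check the lower bound where $j<\infty$. If $a_{-1}\neq\cc$ or $r(a_0)\leq3$, it follows from Lemma \ref{potential}(a) and $\lambda_m^u\leq\lambda_Q$. Otherwise consider the periodic sequence $(\ee^j\cc\,a_0)^\infty$, which has the same depth at $a_0$ as $\ua$. The sum of $\phi$ over its period is non-negative. By \eqref{short} and Lemma \ref{potential}(a) this sum is $j\phi(\ee^\infty)+\phi(\ua)+O(1)$. Thus $\tilde\phi(\ua)\geq-K$.

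In both cases $\nu(\tilde\phi)\leq\liminf\nu_n(\tilde\phi)=0$. So almost every ergodic component $\nu'$ of $\nu$ lies in $\mathcal N$ and has $\nu'(\tilde\phi)=0$. By \eqref{limitentropy} we can choose one with $h(\nu')\geq h_0\nu'(r)>0$. Then $\nu'\neq\delta_{\ee^\infty}$, and so $\nu'(\phi)=0$. The corresponding $f$-invariant measure has exponent $\lambda^u_m$ and entropy at least $h_0$. Equality holds by \eqref{legendre}.
\end{proof}

\begin{proof}[Proof of Theorem B]
The exponents $\lambda^u(\mu_t)$ fill $\operatorname{int}I$. So \eqref{old}, \eqref{legendre} and the continuity of $P^*$ give $L^u(\beta)=P^*(\beta)/\beta$ on $I$. This is the first equality in \eqref{new}.

By \eqref{legendre}, no measure with exponent $\beta$ has $h(\mu)/\beta>L^u(\beta)$. For $\beta\in\operatorname{int}I$, such a measure attains equality exactly when it is an equilibrium measure at $t(\beta)$. This proves the second equality on $\operatorname{int}I$, and (a).

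Lemma \ref{compare}(a), applied to the measures $\mu_t$, gives
\begin{equation}\label{right}
P^*(\lambda^u_M-\varepsilon)\leq\varepsilon\log(2e/\varepsilon)\qquad(0<\varepsilon<\lambda^u_M-\lambda^u_m).
\end{equation}
So $L^u(\lambda^u_M)=0$, and this value is attained by $\delta_Q$. At $\lambda^u_m$ the second equality is clear if $L^u(\lambda^u_m)=0$, and follows from Lemma \ref{left} otherwise.

On $\operatorname{int}I$ we have $L^u(\beta)=t(\beta)+P(t(\beta))/\beta$. The function $t(\beta)$ is analytic because $P''>0$. Differentiating and using $P'(t(\beta))=-\beta$ gives (b). Since the pressure decreases strictly from $+\infty$ to $-\infty$ and vanishes at $t^u$, (c) follows from (b).
\end{proof}

\subsection{The right endpoint}
\begin{proof}[Proof of Theorem C]
The value at $\lambda_M^u$ and the upper bound follow from \eqref{right}. For the lower bound, let $N\geq4$ and let $\nu$ be the uniform Bernoulli measure on the letters $(n,+)$ with $N<n\leq2N$. The letter $\cc$ does not occur, so the depth vanishes $\nu$-almost everywhere. Lemmas \ref{coding} and \ref{potential}(a) give
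\[
\lambda^u(\hat\nu)\geq\lambda^u_M-\frac{K_1}N,\qquad h(\hat\nu)\geq\frac{\log N}{2N},
\]
with $K_1\geq1$ independent of $N$. Take $N=\lceil K_1/\varepsilon\rceil$. Since $L^u$ decreases near $\lambda^u_M$, for small $\varepsilon$ we obtain
\[
L^u(\lambda^u_M-\varepsilon)\geq L^u(\lambda^u(\hat\nu))\geq\frac{\log N}{2N\lambda^u_M}\geq K^{-1}\varepsilon\log(1/\varepsilon).\qedhere
\]
\end{proof}

\subsection{Shape of the Lyapunov spectrum}
\begin{proof}[Proof of Theorem D]
By Lemma \ref{compare}(b),
\[
P^*(\beta)\leq P(-1)-\beta\leq\log4-\beta+o(1).
\]
The numbers $2^{-r(a)}$, $a\in A$, sum to $1$. The Bernoulli measure $\nu$ with these weights has $h(\hat\nu)=\log2$. Ruelle's inequality gives $\lambda^u(\hat\nu)\geq\log2$, and Lemma \ref{compare}(b) gives $\lambda^u(\hat\nu)\leq\log2+o(1)$. The concave function $P^*$ is at least $\log2$ at $\lambda^u(\hat\nu)$ and vanishes at $\lambda_Q=\log4+o(1)$. Hence any given compact subset of $(\log2,\log4)$ lies in $\operatorname{int}I$ for small $b$, and $P^*(\beta)\geq\log4-\beta+o(1)$ on it. Dividing by $\beta$ proves the convergence.

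The limit function is strictly convex. So for small $b$ the second difference of $L^u$ at three fixed, equally spaced points of $(\log2,\log4)$ is positive, and $(L^u)''>0$ somewhere in $\operatorname{int}I$. On the other hand, by Theorem B(c), $(L^u)''$ takes negative values arbitrarily close to each endpoint of $I$. The analytic function $(L^u)''$ therefore changes sign at least twice.
\end{proof}

\end{document}
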